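\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\mm{{\mathfrak m}}
\def\mo{{\mathfrak o}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title[Rational curves on double planes]{Rational curves on K3 double planes via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bogomolov, Hassett and Tschinkel
that a K3 surface of degree two and Picard rank one, in characteristic zero,
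carries infinitely many rational curves. Modulo a suitable prime, Pell's
equation yields a new rational curve. We return to characteristic zero by
counting the coefficients in one identity of binary forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a projective K3 surface in characteristic zero. By a theorem of
Bogomolov and Mumford, $S$ contains a rational curve \cite{MM}, and Chen
found infinitely many when $S$ is very general \cite{Chen}. Elliptic
fibrations and infinite automorphism groups also produce rational curves
\cite{BT}, but neither exists in Picard rank one. The first result covering
all surfaces of rank one and a given degree, including those over
$\overline{\bQ}$, is due to Bogomolov, Hassett and Tschinkel \cite{BHT}:

\begin{theo}\label{theo:main}
Let $K$ be an algebraically closed field of characteristic zero and $S$ a
K3 surface over $K$ such that $\Pic(S)=\bZ f$ with $f^2=2$. Then there are
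infinitely many rational curves on $S$.
\end{theo}

Their proof passes to a reduction of $S$ that has larger Picard rank and is
not uniruled. There they find a rational curve $C$ in a new class, and they
lift $C+\iota(C)$, where $\iota$ is the involution of the double cover
$S\ra\bP^2$. Li and Liedtke extended the method to odd Picard rank
\cite{LL}, and Chen, Gounelas and Liedtke settled all the remaining cases in
characteristic zero \cite{CGL}; for expositions see \cite{Ben} and
\cite[Ch.~13]{Huy}. All these arguments rely on the Bogomolov--Mumford
theorem, on Deligne's theorem on lifting K3 surfaces, and on the deformation
theory of stable maps in mixed characteristic.

The proof below needs none of the three, nor a preliminary specialization to
$\overline{\bQ}$ preserving the Picard group. We keep the plan of \cite{BHT}
and the arithmetic results used there to choose the prime
(Theorem~\ref{theo:arith}). The two geometric steps become elementary.
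To \emph{find} $C$, we observe that a double plane of rank at least two has
a smooth rational curve, a genus-one pencil or, by Pell's equation, a second
double plane structure; in the last case $C$ is the preimage of a bitangent.
To \emph{lift} it, we write $S$ as $w^2=F(x,y,z)$ and consider the identity
of binary forms
$$F(\phi)=qg^2,\qquad \deg q=2.$$
It has five more unknowns than equations, and the solutions coming from $C$
depend on just five parameters. Krull's principal ideal theorem then
provides solutions in characteristic zero. Both steps are special to
degree two.

The ingredients have precedents. Pell's equation is a classical tool for K3
surfaces of rank two (see \cite{GLP} and its references), and our three
cases are familiar from the study of the cone of curves \cite{Kov}.
Multitangent lines and conics are a well-known source of rational curves on
double planes \cite{Gat}. Bounding the dimension of a space of maps by
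counting equations goes back to Mori \cite{Mori}.

\section{Background results}

Throughout, $k$ is an algebraically closed field of characteristic $\neq 2$.
A \emph{curve} is reduced and irreducible, and is \emph{rational} if its
normalization is $\bP^1$. A surface is \emph{uniruled} if it receives a
dominant rational map, possibly inseparable, from $T\times\bP^1$ for some
curve $T$.

Let $X$ be a K3 surface over $k$ with an ample class $f$. We use the
following basic facts \cite[Ch.~1 and 2]{Huy}:
\begin{itemize}
\item $c_2(X)=24$ and $b_2(X)=22$, and $\Pic(X)$ is an even lattice of
signature $(1,\rho(X)-1)$;
\item a curve $C\subset X$ has arithmetic genus $1+C^2/2$;
\item if $D^2\ge 0$ and $D\cdot f>0$ then $h^0(D)\ge 2+D^2/2$.
\end{itemize}

By a \emph{double plane} we mean a K3 surface
$$X=\{w^2=F(x,y,z)\}\subset\bP(1,1,1,3),$$
where $F$ defines a smooth sextic. We write $\pi:X\ra\bP^2$ for the
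projection and $f$ for the class of $\pi^*\cO(1)$. The sections of
$\pi^*\cO(m)$ are the expressions $a+wb$, with $a$ and $b$ ternary forms of
degrees $m$ and $m-3$.

\begin{lemm}\label{lemm:plane}
Let $X$ be a K3 surface with no curve of negative self-intersection, and
$D\subset X$ a curve with $D^2=2$. Then $|D|$ presents $X$ as a double plane.
\end{lemm}

\begin{proof}
The sequence $0\ra\cO_X\ra\cO_X(D)\ra\omega_D\ra 0$ gives $h^0(D)=3$.
On a K3 surface, the linear system of a curve of positive self-intersection
has no base points \cite[Thm.~3.1]{SD}. The resulting morphism $X\ra\bP^2$
has degree two, and contracts no curve by the Hodge index theorem. Its branch
divisor is smooth because $X$ is, and has degree six because $K_X=0$.
\end{proof}

\section{Rational curves on double planes}

Fix a double plane $X=\{w^2=F\}$ over $k$. A \emph{solution of degree}
$d\ge 1$ is a triple $(\phi,q,g)$ satisfying
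\begin{equation}\label{eqn:main}
F(\phi_0,\phi_1,\phi_2)=q\,g^2,
\end{equation}
where $\phi=(\phi_0,\phi_1,\phi_2)$ consists of forms of degree $d$ in $u,v$
without common zero, and $q$ and $g$ are forms of degrees $2$ and $3d-1$.
We also regard $\phi$ as a morphism $\bP^1\ra\bP^2$. Since a smooth sextic
is not rational, $F(\phi)$ is never the zero form.

\begin{lemm}\label{lemm:conic}
For every solution, $\pi^{-1}(\phi(\bP^1))$ is a union of rational curves.
Solutions of degree one exist.
\end{lemm}

\begin{proof}
The set $\pi^{-1}(\phi(\bP^1))$ is the image of a plane conic, possibly
singular, under the morphism
\begin{equation}\label{eqn:conic}
\{t^2=q(u,v)\}\ra X,\qquad
(u:v:t)\mapsto\bigl(\phi(u,v):t\,g(u,v)\bigr).
\end{equation}
This gives the first assertion.

For the second we need a bitangent, that is, a line $L$ with points
$p_1,p_2\in L$, possibly equal, such that $F|_L$ vanishes on the divisor
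$2p_1+2p_2$. This is a closed condition on $(F,L,p_1,p_2)$, and the triples
$(L,p_1,p_2)$ form a projective scheme over $\bZ$. So the sextics with a
bitangent form a closed subset of the space $\bP^{27}_{\bZ}$ of all sextics.
It contains the general complex sextic, which has $324$ bitangents by
Pl\"ucker's formulas. Hence it is all of $\bP^{27}_{\bZ}$.
\end{proof}

\begin{prop}\label{prop:pell}
A double plane $X$ with $\rho(X)\ge 2$ contains a rational curve whose class
is not in $\bZ f$.
\end{prop}

\begin{proof}
A curve with class in $\bZ f$ has positive self-intersection. We distinguish
three cases according to the least self-intersection $\mu$ of a curve on $X$.

If $\mu=-2$, a curve attaining it has arithmetic genus zero, and we are done.

Suppose $\mu=0$. Among the curves with $E^2=0$, take one with $E\cdot f$
minimal. It moves in a pencil, which has no base points since $E^2=0$, and so
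defines a morphism $X\ra\bP^1$. All intersection numbers of curves on $X$ are
nonnegative, so every component of a fiber has self-intersection zero. By
minimality, every fiber is reduced and irreducible. If all fibers were smooth
we would have $c_2(X)=0$. Thus some fiber is a singular curve of arithmetic
genus one. It is rational, with self-intersection zero.

Suppose $\mu\ge 2$. Choose a nonzero $e\in\Pic(X)$ orthogonal to $f$ and
write $e^2=-2n$, so that $n$ is a positive integer. There are positive
integers $a,b$ with
$$a^2-nb^2\in\{0,1\}:$$
take $(\sqrt n,1)$ if $n$ is a square, and solve Pell's equation otherwise.
The class $D=af+be$ is not in $\bZ f$. It has $D^2\in\{0,2\}$ and
$D\cdot f>0$, so it is effective. But a sum of $r$ curves, distinct or not,
has self-intersection at least $2r$. Hence $D^2=2$ and every member of $|D|$
is reduced and irreducible. By Lemma~\ref{lemm:plane}, $|D|$ gives a second
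double plane structure on $X$. Applying Lemma~\ref{lemm:conic} to this
structure, we get a line whose preimage is a rational curve of class $D$.
\end{proof}

\section{Reduction to finite fields}

A K3 surface $Y$ over a finite field of characteristic $p$ is
\emph{ordinary} if some eigenvalue of Frobenius on
$H^2(\overline Y,\bQ_\ell)$ is a $p$-adic unit. Here $\ell\neq p$, and
$\overline Y$ is the base change to $\overline{\bF}_p$. We quote two results.

\begin{theo}\label{theo:arith}
\leavevmode
\begin{enumerate}
\item \textup{(Bogomolov--Zarhin \cite[Thm.~0.1]{BZ})}
A K3 surface over a number field has, after a finite extension of that field,
good ordinary reduction at a set of primes of density one.
\item \textup{(Nygaard \cite{Nyg})}
An ordinary K3 surface $Y$ over a finite field of characteristic $p\ge 5$
satisfies the Tate conjecture. Thus $\rho(\overline Y)$ is the number of
eigenvalues of Frobenius on $H^2(\overline Y,\bQ_\ell(1))$ that are roots of
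unity, counted with multiplicity.
\end{enumerate}
\end{theo}

We use them as in \cite{BHT}. In the next proof, the parity argument is
attributed to Swinnerton-Dyer (see \cite{Ben}), and the argument on
uniruledness is Shioda's \cite{Shi}.

\begin{coro}\label{coro:prime}
Let $A$ be a finitely generated subring of a field of characteristic zero,
and $\cS\ra\Spec(A)$ a smooth projective family of K3 surfaces. Then for some
$p\ge 5$ there is a homomorphism $A\ra k=\overline{\bF}_p$ such that
$\rho(\cS_k)\ge 2$ and $\cS_k$ is not uniruled.
\end{coro}

\begin{proof}
A maximal ideal of $A\otimes\bQ$ gives a homomorphism from $A$ to a number
field $M$, with image in $\mo_M[1/N]$ for some $N$. By
Theorem~\ref{theo:arith}(1), after enlarging $M$ we can reduce modulo a prime
not dividing $6N$ and obtain an ordinary K3 surface $Y$. Then
$\overline Y=\cS_k$ for the resulting map $A\ra k$.

Frobenius preserves the intersection form on $H^2(\overline Y,\bQ_\ell(1))$,
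so its eigenvalues other than roots of unity come in pairs
$\alpha\neq\alpha^{-1}$. There is at least one such pair, as $Y$ is ordinary.
By Theorem~\ref{theo:arith}(2), $\rho(\overline Y)$ is even and less than
$22$. In particular it is at least two.

If $\overline Y$ were uniruled, a blowup $Y'$ of $T\times\bP^1$, with $T$
smooth and projective, would map onto it. Divisor classes span
$H^2(Y',\bQ_\ell(1))$, and pushforward to $H^2(\overline Y,\bQ_\ell(1))$ is
surjective by the projection formula. This would force
$\rho(\overline Y)=22$.
\end{proof}

\section{Solutions in positive and mixed characteristic}

Let $F$ be a sextic form over a ring $A$. The forms $\phi_i$, $q$, $g$ have
$$3(d+1)+3+3d=6d+6$$
coefficients, and (\ref{eqn:main}) equates two binary forms of degree $6d$.
So the solutions of degree $d$ form a scheme $Z_d$, cut out by $6d+1$
equations in an open subscheme of $\bA^{6d+6}_A$. Its expected relative
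dimension is five.

\begin{prop}\label{prop:five}
Let $X$ be a double plane over $k$ that is not uniruled. Let $C\subset X$ be
a rational curve with class not in $\bZ f$, and put $d=C\cdot f$. Then there
is a solution $\xi=(\phi,q,g)\in Z_d(k)$ such that
$$\phi(\bP^1)=\pi(C)\quad\text{and}\quad\dim_\xi Z_d\le 5.$$
\end{prop}

\begin{proof}
Put $\Gamma=\pi(C)$. If $C\ra\Gamma$ had degree two, then $C=\pi^*\Gamma$
would have class in $\bZ f$. So $C\ra\Gamma$ is birational and
$\deg\Gamma=d$. Pulling back $x,y,z,w$ to the normalization of $C$ gives
binary forms $\phi_0,\phi_1,\phi_2$ of degree $d$, and $h$ of degree $3d$,
with $F(\phi)=h^2$. Write $h=\lambda g$ with $\lambda$ linear, and set
$\xi=(\phi,\lambda^2,g)$.

Let $V$ be an irreducible component of $Z_d$ through $\xi$, and let
$\xi'=(\phi',q',g')\in V(k)$. We claim that $\phi'(\bP^1)=\Gamma$. If not,
join $\xi$ to $\xi'$ by a curve $T\subset V$. The evaluation map
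$T\times\bP^1\ra\bP^2$ is dominant, since its image is irreducible and
contains two distinct curves. Hence the family of conics (\ref{eqn:conic})
over $T$ dominates $X$. After a finite extension of $k(T)$, each component of
the generic conic becomes a projective line. So $X$ is uniruled, a
contradiction.

Since $\phi'$ has degree $d=\deg\Gamma$, it is birational onto $\Gamma$.
Thus $\phi$ and $\phi'$ are both normalizations of $\Gamma$, and
$\phi'=\phi\circ\gamma$ as triples of forms for some $\gamma\in\GL_2(k)$
(a scalar factor can be absorbed in $\gamma$). So $\phi'$ ranges over a set
of dimension at most four. Given $\phi'$, the form $g'$ divides the nonzero
form $F(\phi')$, which leaves finitely many choices up to a scalar, and $g'$
determines $q'$. Therefore $\dim V\le 4+1$.
\end{proof}

\begin{rema}
For $q=\lambda^2$ the conic (\ref{eqn:conic}) is a pair of lines mapping onto
$C\cup\iota(C)$. This is a stable map of the kind lifted in \cite{BHT}.
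Genus-zero stable maps to a K3 surface have expected dimension $-1$, which is
why that proof must also deform the surface. Equation (\ref{eqn:main})
describes only maps equivariant for $\iota$, and for these the naive count
is exact.
\end{rema}

It remains to recall a standard consequence of Krull's theorem.

\begin{lemm}\label{lemm:krull}
Let $A$ be a finitely generated subring of an algebraically closed field $K$,
and $A\ra k=\overline{\bF}_p$ a homomorphism. Let $U$ be cut out by $r$
equations in an open subscheme of $\bA^n_A$. If $\dim_\xi U_k\le n-r$ for
some $\xi\in U(k)$, then $U(K)\neq\emptyset$.
\end{lemm}

\begin{proof}
Let $\mm$ be the kernel of $A\ra k$ and put $c=\dim A_\mm$. Regard $\xi$ as a
closed point of $\bA^n_A$ over $\mm$; its local ring has dimension $c+n$. By
Krull's theorem, some irreducible component $W$ of $U$ through $\xi$, taken
with its reduced structure, has
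$$\dim\cO_{W,\xi}\ge c+n-r.$$
If a nonzero $a\in A$ vanished on $W$, the fiber dimension inequality
\cite[Thm.~15.1]{Mat} would give
$$\dim\cO_{W,\xi}\le\dim(A_\mm/aA_\mm)+\dim_\xi U_k\le(c-1)+(n-r).$$
Hence $W$ dominates $\Spec(A)$. The generic fiber of $U$ is therefore
nonempty, and has a $K$-point by the Nullstellensatz.
\end{proof}

\section{Proof of the Main Theorem}

Take $f$ to be the ample generator of $\Pic(S)$. Every member of $|f|$ is
reduced and irreducible, so Lemma~\ref{lemm:plane} presents $S$ as a double
plane $w^2=F$. Given rational curves $R_1,\ldots,R_s\subset S$, with
$s\ge 0$, we construct one more.

Since $\Pic(S)=\bZ f$, each $R_i$ is the zero divisor of a section
$a_i+wb_i$. The ternary form
$$G=\prod_{i=1}^s\,(a_i^2-Fb_i^2)$$
vanishes on every $\pi(R_i)$. Let $A\subset K$ be the subring generated by
$1/2$ and the coefficients of $F$, the $a_i$ and the $b_i$, and let $\cS$ be
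defined over $A$ by $w^2=F$. After inverting a nonzero element of $A$, we may
assume that in every geometric fiber $F$ defines a smooth sextic and each
section $a_i\pm wb_i$ cuts out a reduced irreducible curve. Indeed, these
conditions hold at the generic point and are constructible
\cite[Thm.~9.7.7]{EGA}.

Choose $A\ra k$ as in Corollary~\ref{coro:prime}. By
Proposition~\ref{prop:pell}, $\cS_k$ contains a rational curve $C$ with class
not in $\bZ f$. On $\cS_k$ we have
$$G=\prod_{i=1}^s\,(a_i+wb_i)(a_i-wb_i),$$
so every curve on which $G$ vanishes has class in $\bZ f$. Hence $G$ does not
vanish identically on $C$.

Put $d=C\cdot f$, and let $U\subset Z_d$ be the open $A$-subscheme on which
the binary form $G(\phi)$ is nonzero. The solution $\xi$ of
Proposition~\ref{prop:five} lies in $U(k)$, and
$$\dim_\xi U_k\le 5=(6d+6)-(6d+1).$$
By Lemma~\ref{lemm:krull} there is a solution $(\phi,q,g)$ over $K$ with
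$G(\phi)\neq 0$. By Lemma~\ref{lemm:conic}, some rational curve $R\subset S$
maps onto $\phi(\bP^1)$. As $G$ does not vanish identically on $\pi(R)$, the
curve $R$ is different from $R_1,\ldots,R_s$. \qed

\end{document}
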